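\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Fundamental Solutions with Arbitrary Pole and Their Lacunas
for a Generalized Tricomi Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute in closed form a fundamental solution of
$\sgn(y)|y|^m\Delta+\partial_y^2$ in $\R^{n+1}$, for every $m>0$,
every $n$ and every pole. When the pole is in the hyperbolic region,
we obtain from it two fundamental solutions, supported inside and
outside the forward conoid, and find their limits as the pole tends
to $y=0$. For $m=1$ this proves a conjecture of Barros-Neto and
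Cardoso in all dimensions. We also determine the widest conoid on
which a fundamental solution can vanish. The answer depends on the
parity of $n$.
\end{abstract}

\section{Introduction}

Let $n\ge1$ and $m>0$, and consider the operator
\begin{equation}\label{P}
P=\omega(y)\Delta+\frac{\partial^2}{\partial y^2},\qquad
\omega(y)=\sgn(y)|y|^m,
\end{equation}
where $\Delta$ acts on $x\in\R^n$. For $m=1$ this is the generalized
Tricomi operator of Barros-Neto and Cardoso \cite{BC1}. By a
\emph{fundamental solution with pole $(0,b)$} we mean a continuous
function $y\mapsto u(\cdot,y)\in\mathcal D'(\R^n)$ such that
$Pu=\delta(x)\delta(y-b)$. No growth or symmetry is assumed. The
continuity gives a meaning to $\omega\Delta u$, and it is automatic
when $m$ is an odd integer.

Throughout the paper
\begin{gather*}
\nu=\frac1{m+2},\qquad \theta=\frac{\pi\nu}2,\qquad p=\frac n2-\nu,\\
t=t(y)=2\nu|y|^{1/(2\nu)},\qquad t_0=t(b),\qquad q(y)=\sgn(y)\,t(y)^2,\\
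\rho=|x|^2+q(y)+q(b),\qquad \sigma=2tt_0,\qquad z=\rho/\sigma .
\end{gather*}
We also use the constants
\[
C_0=\frac{(2\nu)^{1-2\nu}\Gamma(p)}{4\pi^{n/2}\Gamma(1-\nu)},\qquad
\lambda=\begin{cases}\frac12,& n\text{ even},\\[2pt]
\frac12(1-\sec\pi\nu),& n\text{ odd}.\end{cases}
\]
Since $0<\nu<1/2$, the number $p$ is positive and not an integer, and
$\lambda\ne0,1$.

For $b=0$ the characteristic conoid $\rho=0$ separates the regions
$D_\pm=\{\pm\rho>0\}$. Each carries a fundamental solution:
\begin{equation}\label{Fpm}
F_+=-\frac{C_0}{1-\lambda}\,\rho_+^{-p},\qquad
F_-=\frac{2C_0\sin\pi p}{\sin\pi\nu}\,\rho_-^{-p}.
\end{equation}
For $m=1$ these were found by Barros-Neto and Gelfand \cite{BG1} when
$n=1$, and in \cite{BC1} for all $n$. (For even $n$ the constant of
$F_+$ printed in \cite{BC1} has to be multiplied by $3$; see Section
\ref{plus}.) Two questions were left open in Section 2 of \cite{BC1}.
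The first is to invert explicitly the partial Fourier transform of a
certain fundamental solution with pole $(0,b)$, $b\neq0$, which is a
product of Airy functions. The second is the conjecture that for $b<0$
there are two fundamental solutions converging to $F_+$ and $F_-$ as
$b\to0$.

Poles with $b\ne0$ were studied for $n=m=1$ in \cite{BG2,BG3}. In
higher dimensions Barros-Neto and Cardoso \cite{BC2}, using the method
of Delache and Leray \cite{DL}, obtained the solution supported in the
forward conoid and its limit $F_-$. Yagdjian \cite{Y} treated that
solution for Tricomi-type operators with other exponents. A
counterpart of $F_+$ is given in \cite{BC2} only for $n=1$, and we know
of no proof of this half of the conjecture for $n\ge2$.

We answer both questions for all $n$ and $m$. Put
\begin{gather*}
\Phi(w)={}_2F_1\Big(\frac n2+\nu,\frac n2-\nu;\frac{n+1}2;\frac{1-w}2\Big),\\
C_1=\frac{(2\nu)^{1-2\nu}\Gamma(p)\Gamma(p+2\nu)}
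{2^{1+\nu+n/2}\pi^{(n+1)/2}\Gamma(\frac{n+1}2)} .
\end{gather*}
The inverse transform asked for is (Theorem \ref{thG})
\begin{equation}\label{G}
G=\begin{cases}
-C_1\sigma^{-p}\Im\big[\Phi(z+i0)-i^{-n}\Phi(-z-i0)\big],& yb>0,\\[4pt]
-2C_1\sin\theta\;\sigma^{-p}\Re\big[e^{-i\pi n/4}\Phi(-iz)\big],& yb<0,\\[4pt]
-C_0\sec\theta\,\Re\big[e^{-i\theta}(\rho+i0)^{-p}\big],& yb=0 .
\end{cases}
\end{equation}

When $b<0$, the conoid $|x|=|t-t_0|$ through the pole and its
reflection $|x|=t+t_0$ cut the space into three regions:
\begin{gather*}
\Omega_-=\{y<b,\ |x|<t-t_0\},\\
\Omega_0=\{y<0,\ |t-t_0|<|x|<t+t_0\},\qquad
\Omega_+=\R^{n+1}\setminus\overline{\Omega_-\cup\Omega_0}.
\end{gather*}
We prove that
\[
G=(1-\lambda)E_++\lambda E_-,
\]
where $E_\pm$ are fundamental solutions and $E_\pm\to F_\pm$ as
$b\to0-$. The support of $E_-$ is $\overline{\Omega_-}$. That of $E_+$
is $\overline{\Omega_+}$ for even $n$ and
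$\overline{\Omega_+\cup\Omega_0}$ for odd $n$ (Theorems \ref{thminus}
and \ref{thplus}). This is the conjecture, with the supports included.

The dependence on parity is not an accident of the construction.
\emph{A fundamental solution supported in $\overline{\Omega_+}$ exists
if and only if $n$ is even, and it is then unique.} More precisely, for
every real $b$ we find all $c$ for which some fundamental solution
vanishes on
\[
V_c=\{y<\min(b,0),\ |x|<t+c\}.
\]
The condition is $c\le t_0$ if $b<0$ and $n$ is even, and $c\le0$ in
every other case (Theorem \ref{thV}). We also list all fundamental
solutions that vanish on $\Omega_0$ (Theorem \ref{thO}).

The paper is arranged as follows. Section \ref{pre} sets up the
ordinary differential equation obtained by partial Fourier transform.
Section \ref{ft} contains a product formula for its solutions and the
proof of (\ref{G}). The solutions $E_-$ and $E_+$ are constructed in
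Sections \ref{minus} and \ref{plus}, and the lacunas are determined in
Section \ref{lac}. The facts on special functions that we use are
collected in the Appendix.

The reduction by partial Fourier transform is that of \cite{BC1}. Our
product formula is a version, valid across $y=0$, of Macdonald's
integrals for products of Bessel functions \cite[\S\S13.7, 13.71]{W}.
Hypergeometric kernels in the elliptic half-space are classical
\cite{We}, and so are Green's functions for planar Tricomi problems
\cite{Ge}. Elliptic poles are also the subject of \cite{BC3}. We have
not seen the texts of \cite{BC3}, \cite{BG3} or the correction to
\cite{BG2}. We claim no priority for the planar case of the conjecture,
or for the existence of hypergeometric formulas with an elliptic pole.

\section{Preliminaries}\label{pre}

Write $\tilde u(\xi,y)=\int e^{-i\langle x,\xi\rangle}u(x,y)\,dx$ and
$k=|\xi|$. The equation for a fundamental solution becomes
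\begin{equation}\label{ode}
\tilde u_{yy}-k^2\omega(y)\tilde u=\delta(y-b).
\end{equation}
All transforms below are radial, so real and imaginary parts commute
with the Fourier transform.

Let $\gamma=\nu^{2\nu}\Gamma(1-\nu)/\Gamma(1+\nu)$. Denote by $A$, $B$
the solutions of $f''=\omega f$ with
\[
A(0)=B(0)=1,\qquad A'(0)=-\gamma,\qquad B'(0)=\gamma,
\]
and put $h=B\cos\theta-iA\sin\theta$. Then $A'B-AB'=-2\gamma$, and
\begin{equation}\label{h}
h(0)=e^{-i\theta},\qquad h'(0)=\gamma e^{i\theta},\qquad
A=\frac{\bar h-h}{2i\sin\theta}.
\end{equation}
For a solution $f$ of $f''=\omega f$ and $\Re\zeta\ge0$, let $f_\zeta$
be the solution of $v''=\zeta^2\omega v$ with $v(0)=f(0)$ and
$v'(0)=\zeta^{2\nu}f'(0)$. It is holomorphic in $\zeta$ for
$\Re\zeta>0$ and continuous up to the boundary. For $\zeta>0$ we have
$f_\zeta(y)=f(\zeta^{2\nu}y)$. By Appendix I,
\begin{equation}\label{K}
f_\zeta(y)=\frac2{\Gamma(\nu)}\Big(\frac{\zeta t}2\Big)^\nu
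K_\nu(\beta\zeta t),\qquad
\beta=\begin{cases}1,& f=A,\ y>0,\\ i,& f=h,\ y<0,\\
-i,& f=\bar h,\ y<0,\end{cases}
\end{equation}
and, for every solution $f$,
\begin{equation}\label{bd}
|f_\zeta(y)|\le Ce^{t|\Im\zeta|}\quad(y\le0),\qquad
|A_\zeta(y)|\le Ce^{-t\Re\zeta}\quad(y\ge0).
\end{equation}
The $y$-derivatives obey the same bounds up to a factor of polynomial
growth in $\zeta$ and $y$. Also $B(y)=O(e^t)$ for $y\geq0$.

With $y\vee b=\max(y,b)$ and $y\wedge b=\min(y,b)$, define $G$ and $N$
by
\begin{equation}\label{Gt}
\tilde G=-\frac{k^{-2\nu}}{2\gamma}A_k(y\vee b)B_k(y\wedge b),\qquad
\tilde N=\frac{\tan\theta}{2\gamma}\,k^{-2\nu}A_k(y)A_k(b).
\end{equation}
Both functions are continuous in $(y,b)$ and bounded by $Ck^{-2\nu}$,
which is locally integrable. Hence $G$ and $N$ are bounded continuous
functions of $(y,b)$ with values in $\mathcal S'(\R^n)$. The derivative
$\tilde G_y$ jumps by $1$ at $y=b$, so $\tilde G$ solves (\ref{ode}).
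Thus $G$ is a real fundamental solution, while $PN=0$.

For $m=1$ we have $A=Ai/Ai(0)$, $B=Bi/Bi(0)$ and
$2\gamma Ai(0)Bi(0)=1/\pi$. Therefore
\[
\tilde G=-\pi k^{-2/3}Ai\big(k^{2/3}(y\vee b)\big)\,
Bi\big(k^{2/3}(y\wedge b)\big),
\]
which is the function considered in \cite{BC1}.

When $m$ is an odd integer, $P$ has smooth coefficients. Every
distribution solution of $Pw=0$ is then continuous in $y$ with values in
$\mathcal D'(\R^n)$, by \cite[Theorem 4.4.8]{H}. Applied to $w=u-G$,
this justifies the remark on continuity made in the Introduction.

Boundary values such as $\Phi(z+i0)$ and $(\rho+i0)^{-p}$ are limits in
$\mathcal S'(\R^n)$, with $y$ and $b$ fixed. Their existence is part of
the proof of Theorem \ref{thG}. Since $p\notin\mathbb Z$, the relations
\[
(\rho\pm i0)^{-p}=\rho_+^{-p}+e^{\mp i\pi p}\rho_-^{-p}
\]
define real distributions $\rho_\pm^{-p}$. They equal $|\rho|^{-p}$
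where $\pm\rho>0$ and vanish where $\pm\rho<0$.

\section{Fourier transforms of products of Bessel functions}\label{ft}

Let $f$ solve $f''=\omega f$, and suppose that $f=A$ or $yb\ge0$. Put
\[
\phi(\tau)=f_{4\nu\tau}(-yb),\qquad \Re\tau\ge0 .
\]
Since $4\nu\,t(yb)=\sigma$, the estimates (\ref{bd}) give
\begin{equation}\label{phi}
|\phi(\tau)|\le Ce^{\sigma|\Im\tau|}\quad(yb\ge0),\qquad
|\phi(\tau)|\le Ce^{-\sigma\Re\tau}\quad(yb<0).
\end{equation}
Let $\mathcal C$ be the path made of the segments $[0,i]$ and $[i,1]$
and the half-line $[1,\infty)$. For $k>0$ put
\[
\psi=\exp\Big(i\tau\big(q(y)+q(b)\big)-\frac{ik^2}{4\tau}\Big)\phi(\tau),
\qquad g_f(y,b)=\int_{\mathcal C}\tau^{-\nu-1}\psi\,d\tau .
\]
The integral converges absolutely, locally uniformly in $(y,b)$. So
$g_f$ is continuous, and it is symmetric in $y$ and $b$.

\begin{lemma}\label{prod}
If $f=A$, or if $y,b\le0$, then
\begin{equation}\label{g}
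g_f(y,b)=4^\nu\Gamma(\nu)\,k^{-2\nu}f_k(y\vee b)\,h_k(y\wedge b).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} 1. We have
\begin{gather*}
q'=4\nu y\omega,\qquad q''=4(1-\nu)\omega,\qquad (q')^2=4q\omega,\\
2\nu y\phi_y=\tau\phi_\tau,\qquad \phi_{yy}=-4\tau^2q(b)\omega(y)\phi .
\end{gather*}
These relations give
$\psi_{yy}-k^2\omega\psi=4i\omega\,[(1-\nu)\tau\psi+\tau^2\psi_\tau]$,
that is,
\begin{equation}\label{exact}
(\partial_y^2-k^2\omega)(\tau^{-\nu-1}\psi)
=4i\omega(y)\,\partial_\tau(\tau^{1-\nu}\psi).
\end{equation}

2. Fix $b\ne0$ and a compact interval $I$ not containing $b$. If
$f\neq A$, take $b<0$ and $I\subset(-\infty,0]$. Let
$\tau=1+re^{i\alpha}$ with $r\geq0$, $|\alpha|<\pi/2$ and $\alpha b\ge0$.
By (\ref{phi}), $|\psi|\le Ce^{-\kappa r}$, where
\[
\kappa=\begin{cases}(t-t_0)^2|\sin\alpha|,& yb\ge0,\\
(t_0^2-t^2)|\sin\alpha|+2tt_0\cos\alpha,& yb<0 .\end{cases}
\]
For small $|\alpha|$ we have $\kappa\ge c|\sin\alpha|$ on $I$, with
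$c>0$. We may therefore turn the half-line of $\mathcal C$ through a
small angle of the same sign as $b$. On the new path $\psi$ and its
first two $y$-derivatives decay exponentially at both ends. Integrating
(\ref{exact}), we find that $g_f(\cdot,b)$ solves $v''=k^2\omega v$ on
$I$.

3. Let $f=A$ and $b>0$. At $y=0$ we have
$\psi=\exp(i\tau t_0^2-ik^2/4\tau)$ and
$\psi_y=\gamma(2t_0\tau)^{2\nu}\psi$. Move the path to the positive
imaginary axis. Then (\ref{mac}) and (\ref{K}) yield
\begin{align*}
g_A(0,b)&=2e^{-i\theta}(2t_0/k)^\nu K_\nu(kt_0)
=4^\nu\Gamma(\nu)k^{-2\nu}A_k(b)\,e^{-i\theta},\\
\partial_yg_A(0,b)&=2\gamma e^{i\theta}(2t_0k)^\nu K_\nu(kt_0)
=4^\nu\Gamma(\nu)A_k(b)\,\gamma e^{i\theta}.
\end{align*}
By (\ref{h}) these are the Cauchy data of the right side of (\ref{g}).
Thus (\ref{g}) holds for $b>0$, $y<b$, and by symmetry for $y>0$, $b<y$.
If $b<0$, both sides solve the same equation on $(b,\infty)$ and agree
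for $y>0$, so they agree for $y>b$. Symmetry and continuity complete the
case $f=A$.

4. Let $f$ be arbitrary and $b<0$. The value and the derivative of
$g_f(\cdot,b)$ at $y=0-$ are those of $g_A(\cdot,b)$ multiplied by
$f(0)/A(0)$ and $f'(0)/A'(0)$, respectively. The same is true of the
right side of (\ref{g}). By step 2, (\ref{g}) holds for $b<y\le0$.
Symmetry and continuity give the remaining cases. \hfill$\Box$

\medskip
Now define
\begin{equation}\label{Ef}
\mathcal E_f=-\frac{C_0e^{-i\pi n/4}}{\Gamma(p)\cos\theta}
\int_0^\infty e^{i\tau\rho}\,\tau^{p-1}\phi(\tau)\,d\tau ,
\end{equation}
where the integrand is paired with a test function of $x$ before
integrating in $\tau$.

\begin{theorem}\label{thG}
For all real $y$ and $b$ we have $\mathcal E_A=G+iN$, and $G$ is given
by (\ref{G}).
\end{theorem}

\noindent{\bf Proof.} 1. For $\varphi\in\mathcal S(\R^n)$, the function
$J(\tau)=\int e^{i\tau|x|^2}\varphi(x)\,dx$ is holomorphic in the upper
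half-plane, and bounded and continuous in its closure. For $\tau\ne0$ in
the closed first quadrant, Parseval's formula gives
\begin{equation}\label{J}
J(\tau)=\frac{\pi^{n/2}e^{i\pi n/4}}{(2\pi)^n\,\tau^{n/2}}
\int e^{-ik^2/4\tau}\tilde\varphi(\xi)\,d\xi .
\end{equation}
Since $0<p<n/2$ and $\phi$ is bounded for $\tau>0$, the integral
(\ref{Ef}) converges absolutely after pairing with $\varphi$.

Deform the path to $\mathcal C$ and insert (\ref{J}). Fubini's theorem
applies, because
$\int_{\mathcal C}|\tau^{-\nu-1}\psi|\,|d\tau|\le C(1+k^{-2\nu})$. By
Lemma \ref{prod},
\begin{equation}\label{Eft}
\tilde{\mathcal E}_f=-\frac{C_0\pi^{n/2}}{\Gamma(p)\cos\theta}\,g_f
=-\frac{k^{-2\nu}}{2\gamma\cos\theta}\,f_k(y\vee b)\,h_k(y\wedge b)
\end{equation}
whenever $f=A$ or $y,b\le0$. For $f=A$ this equals $\tilde G+i\tilde N$.

2. By dominated convergence, $\mathcal E_f$ is the limit in
$\mathcal S'(\R^n)$ of the same integral with $\rho$ replaced by
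$\rho+i\epsilon$, as $\epsilon\to0+$. For $\epsilon>0$ that integral
converges for each $x$. If $yb=0$, then $\phi=f(0)$, and Euler's
integral gives
\begin{equation}\label{E0}
\mathcal E_f=-f(0)\,C_0\sec\theta\;e^{-i\theta}(\rho+i0)^{-p}.
\end{equation}
If $yb\neq0$, then (\ref{K}) gives
$\phi=\frac2{\Gamma(\nu)}(\sigma\tau/2)^\nu K_\nu(\beta\sigma\tau)$ in
the three cases listed below. Applying (\ref{lap}) we obtain
\begin{equation}\label{three}
\begin{aligned}
\mathcal E_A&=-2C_1\sin\theta\;\sigma^{-p}e^{-i\pi n/4}\Phi(-iz),&& yb<0,\\
\mathcal E_{\bar h}&=-2C_1\sin\theta\;\sigma^{-p}\Phi(z+i0),&& yb>0,\\
\mathcal E_{h}&=-2C_1\sin\theta\;\sigma^{-p}i^{-n}\Phi(-z-i0),&& yb>0.
\end{aligned}
\end{equation}
For $yb>0$, (\ref{h}) gives
$\mathcal E_A=(\mathcal E_{\bar h}-\mathcal E_h)/(2i\sin\theta)$. Taking
real parts proves (\ref{G}). \hfill$\Box$

\section{The fundamental solution supported by
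$\overline{\Omega_-}$}\label{minus}

The solution of this section is known \cite{DL,BC2,Y}. We derive it in
the form that will be compared with $G$. For $y,b\le0$ define $R$ and
$S$ by
\[
\tilde R=-\frac{k^{-2\nu}}{2\gamma}\big[A_k(y)B_k(b)-B_k(y)A_k(b)\big],
\qquad S=\sgn(y-b)R .
\]
Then $PR=0$ for $y<0$. At $y=b$ we have
\begin{equation}\label{R}
R=0,\qquad \partial_yR=\delta(x),\qquad \partial_bR=-\delta(x),\qquad
\partial_y\partial_bR=0 .
\end{equation}
For $y,b<0$ note that
\[
\sigma(z+1)=|x|^2-(t-t_0)^2,\qquad \sigma(z-1)=|x|^2-(t+t_0)^2 .
\]
Thus $\Omega_0$ is the set where $|z|<1$. The set where $z<-1$ is the
union of $\Omega_-$ and the backward conoid
\[
\Omega_*=\{b<y<0,\ |x|<t_0-t\}\subset\Omega_+ .
\]

\begin{theorem}\label{thminus}
For $y,b<0$,
\begin{equation}\label{S}
S=-2C_1\sigma^{-p}\Im\Phi(z+i0).
\end{equation}
For $b<0$, let $E_-=S$ when $y<b$ and $E_-=0$ when $y\geq b$. Then $E_-$
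is a fundamental solution with support $\overline{\Omega_-}$. It tends
to $F_-$ in $\mathcal S'(\R^{n+1})$ as $b\to0-$.
\end{theorem}

\noindent{\bf Proof.} By (\ref{Eft}) and the definition of $h$, we have
$S=\Im\mathcal E_{\bar h}/\sin\theta$ for $y,b\le0$. Hence (\ref{S})
follows from (\ref{three}). By (\ref{R}), $E_-$ is a fundamental
solution.

Since $\Phi$ is real on $(-1,\infty)$, $S$ vanishes where $z>-1$. Where
$z<-1$, formula (\ref{inf}) shows that $\sigma^pS$ is a real analytic
function of $z$. It is asymptotic to $2C_1\Phi_1(0)\sin(\pi p)|z|^{-p}$
as $z\to-\infty$, so it vanishes on no interval. This gives the support.

The function $\tilde E_-$ is continuous up to $b=0$ and bounded by
$Ck^{-2\nu}$. At $b=0$, formula (\ref{E0}) with $\bar h(0)=e^{i\theta}$
gives, for $y<0$,
\[
S=-\frac{C_0}{\sin\theta\cos\theta}\Im(\rho+i0)^{-p}=F_- .
\]
This proves the convergence. \hfill$\Box$

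\section{A fundamental solution vanishing on $\Omega_-$}\label{plus}

For $y,b<0$ and $z<1$, put
\[
T=C_1\sigma^{-p}\Phi(-z).
\]
This is a real analytic function of $(x,y,b)$. In particular it has no
singularity on the conoid $z=-1$.

\begin{lemma}\label{cmp}
Let $y,b<0$. Then
\begin{equation}\label{GST}
G=\tfrac12S-\sin(n\pi/2)\,T\qquad\text{where } z<1 .
\end{equation}
If $n$ is odd, then
\begin{equation}\label{ST}
S=2\sin(n\pi/2)\cos(\pi\nu)\,T\qquad\text{where } z<-1 .
\end{equation}
Consequently, for every $n$, we have $G=\lambda S$ where $z<-1$.
\end{lemma}

\noindent{\bf Proof.} Where $z<1$, the distribution $\Phi(-z-i0)$ is the
real function $\Phi(-z)$. So (\ref{GST}) follows from (\ref{G}) and
(\ref{S}).

For $z<-1$ put $X=|z|^{-p}\Phi_1(z^{-2})$ and
$Y=|z|^{-p-2\nu}\Phi_2(z^{-2})$. By (\ref{inf}),
\[
\Phi(-z)=X+Y,\qquad \Im\Phi(z+i0)=-X\sin\pi p-Y\sin\pi(p+2\nu).
\]
For odd $n$ both sines equal $\sin(n\pi/2)\cos\pi\nu$, which proves
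(\ref{ST}). The last assertion follows from the two formulas.
\hfill$\Box$

\begin{theorem}\label{thplus}
For $b<0$, the distribution
\[
E_+=\frac{G-\lambda E_-}{1-\lambda}
\]
is a real tempered fundamental solution. Its support is
$\overline{\Omega_+}$ if $n$ is even, and
$\overline{\Omega_+\cup\Omega_0}$ if $n$ is odd. It tends to $F_+$ in
$\mathcal S'(\R^{n+1})$ as $b\to0-$.
\end{theorem}

\noindent{\bf Proof.} 1. As an affine combination of fundamental
solutions, $E_+$ is a fundamental solution. By Lemma \ref{cmp} it
vanishes on $\Omega_-$. If $n$ is even, (\ref{GST}) gives $E_+=S-E_-$ on
$\{y<0,\ z<1\}$. Since $S-E_-$ is supported in $\overline{\Omega_*}$,
the support of $E_+$ then lies in $\overline{\Omega_+}$.

2. Outside $\overline{\Omega_-}$ we have $E_+=G/(1-\lambda)$. Consider
the four sets
\[
\{y>0\},\qquad \{y<0,\ z>1\},\qquad \Omega_*,\qquad \Omega_0 .
\]
The union of the first three is dense in $\Omega_+$. On each of the
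four, $\sigma^pG$ is a real analytic function of $z$ on an interval. It
is enough to decide whether this function is identically zero.

On the first two sets, (\ref{G}) and (\ref{inf}) give
$\sigma^pG\sim-C_1\Phi_1(0)\sin(\pi\nu)z^{-p}$ as $z\to+\infty$. On
$\Omega_*$ we have $G=\lambda S\not\equiv0$. On $\Omega_0$ we have
$G=-\sin(n\pi/2)T$, which is identically zero exactly when $n$ is even.
This determines the support.

3. By the continuity of $G$ in $b$ and Theorem \ref{thminus}, $E_+$
tends to $(G|_{b=0}-\lambda F_-)/(1-\lambda)$. By (\ref{G}), this limit
is a combination of $\rho_+^{-p}$ and $\rho_-^{-p}$ in which the first
has coefficient $-C_0/(1-\lambda)$. The regions $\Omega_-$ increase to
$D_-$, so the limit vanishes on $D_-$. It therefore equals $F_+$.
\hfill$\Box$

\medskip
{\bf Remarks 1.} Being limits of fundamental solutions, $F_\pm$ are
fundamental solutions for every $m>0$. At $b=0$, $N$ is a nonzero
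combination of $\rho_\pm^{-p}$ annihilated by $P$, hence a multiple of
$F_+-F_-$. So each of $F_\pm$ is also the limit of $G+cN$, for a
suitable real $c$, as $b\to0$ from either side.

{\bf 2.} Let $m=1$, so that $9\rho=9|x|^2+4y^3$ at $b=0$. Then $F_-$ is
the distribution of \cite{BC1}. For odd $n$ we have $\lambda=-1/2$, and
\[
F_+=-\frac{3^{n-2}\Gamma(\frac n2-\frac13)}{2^{2/3}\pi^{n/2}\Gamma(2/3)}
\,(9|x|^2+4y^3)_+^{1/3-n/2},
\]
as in \cite{BC1}. For even $n$, (\ref{Fpm}) is three times this
expression. The factor $3$ is present in the relation
$F_+=3F^\sharp-2F_-$ of \cite[\S5, Remark 3]{BC1}, but it is omitted
from the final formula there. The conjecture must be read with the
corrected constant.

{\bf 3.} For $n\ge3$ we have $p>1$. The distributions $F_\pm$ are then
finite parts, and are not locally integrable, contrary to a statement in
the introduction of \cite{BC1}.

\section{Optimal lacunas}\label{lac}

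We need one lemma on uniqueness and one on existence. The first is a
form of Holmgren's theorem. As $\omega$ need not be smooth, we prove it,
using Ehrenpreis's device of repeated mollification.

\begin{lemma}\label{hol}
Let $I$ be a bounded open interval and $y_0\in I$. There is
$\varepsilon>0$, depending only on $n$, $m$ and $I$, with the following
property. Suppose $w$ is continuous in $y\in I$ with values in
$\mathcal D'(\{|x-x_0|<2r\})$, solves $Pw=0$, and vanishes on one side
of $y=y_0$. Then $w=0$ for $|x-x_0|<r$, $y\in I$,
$|y-y_0|<\varepsilon r$.

In particular, a solution of $Pw=0$ in $\R^{n+1}$ is zero if it vanishes
on a nonempty open subset of $\{y>0\}$, or on a set
$\{|x|<r,\ -r<y<0\}$.
\end{lemma}

\noindent{\bf Proof.} The equation shows that $w$ is $C^2$ in $y$, with
zero Cauchy data at $y_0$. Hence $w=\mathcal V^j\Delta^jw$ for every
$j$, where
\[
\mathcal Vv(y)=-\int_{y_0}^y(y-s)\omega(s)v(s)\,ds .
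\]
Fix an even $\chi\ge0$ in $C_c^\infty(|x|<1)$ with integral $1$. Given
$\varphi\in C_c^\infty(|x-x_0|<r)$, let $\varphi_j$ be the convolution
of $\varphi$ with $2j$ copies of $(2j/r)^n\chi(2jx/r)$. The supports
stay in a fixed compact subset of $|x-x_0|<2r$. The convolution of the
$2j$ copies is a probability density with mean zero and variance at most
$r^2/(2j)$, so $\varphi_j\to\varphi$ in $C_c^\infty$. Placing one
derivative on each copy gives
\[
\|\Delta^j\varphi_j\|_{C^\ell}\le(Cj/r)^{2j}\|\varphi\|_{C^\ell},
\]
with $C$ depending only on $n$. By the Banach--Steinhaus theorem, the
$w(\cdot,s)$ with $s$ between $y_0$ and $y$ are uniformly bounded in a
fixed order $\ell$ on that compact set. Therefore
\[
|\langle w(\cdot,y),\varphi_j\rangle|\le
C'\,\frac{(\sup_I|\omega|)^j\,|y-y_0|^{2j}}{(2j)!}
\Big(\frac{Cj}r\Big)^{2j}.
\]
This tends to zero if $|y-y_0|/r$ is small enough, which proves the
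first assertion.

For the second, we may assume by the first that $w$ vanishes on a
nonempty open subset of $\{y>0\}$. There $P$ is elliptic with analytic
coefficients, so $w$ is real analytic and vanishes for all $y>0$. Now
apply the first assertion with $y_0=0$, any $I$, and $r\to\infty$.
\hfill$\Box$

\begin{lemma}\label{pw}
Let $M(s)$ be holomorphic for $\Re s>0$, continuous for $\Re s\ge0$,
$s\ne0$, and real for $s>0$. Suppose that
$|M(s)|\le C|s|^{n-2-\nu}(1+|s|)^\ell$ for some $\ell$. Then, for $y<0$,
the inverse Fourier transform of $k^{2-n-\nu}\Im[h_k(y)M(ik)]$ vanishes
for $|x|<t$.
\end{lemma}

\noindent{\bf Proof.} It suffices to test against radial
$\varphi\in C_c^\infty(|x|<t)$. Then $\tilde\varphi(\xi)=\Psi(k)$, where
$\Psi$ is even and entire, and
$|\Psi(k)|\le C_j(1+|k|)^{-j}e^{t|\Im k|}$ for every $j$. By (\ref{K}),
the pairing is a constant multiple of
\[
\int_0^\infty k\Psi(k)\Im\big[K_\nu(ikt)M(ik)\big]\,dk
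=\frac1{2i}\int_{-\infty}^\infty k\Psi(k)K_\nu(ikt)M(ik)\,dk .
\]
The last integrand is holomorphic for $\Im k<0$. By (\ref{Kbd}) it
decreases rapidly in the closed lower half-plane, and it is
$O(|k|^{n-1-2\nu})$ at the origin. The integral vanishes by Cauchy's
theorem. \hfill$\Box$

\medskip
We shall also use the finite speed of propagation for $y<0$, where $P$
is strictly hyperbolic with smooth coefficients. If $Pw=0$ there and the
Cauchy data of $w$ on $y=b$ vanish for $|x|<r$, then $w=0$ for $y<0$,
$|x|<r-|t-t_0|$.

For $b<0$ put
\[
W=\frac{G-E_-}\lambda,\qquad\text{so that}\qquad
\tilde W=-\frac{k^{-2\nu}}{2\gamma\lambda}A_k(y)B_k(b).
\]
Then $PW=0$ in $\R^{n+1}$, and $W$ is continuously differentiable in
$b$. By Lemma \ref{cmp},
\begin{equation}\label{W}
W=S=R\ \text{ on }\Omega_*,\qquad
W=(1-1/\lambda)S\ \text{ on }\Omega_- .
\end{equation}

\begin{theorem}\label{thV}
Let $b\in\R$. Put $c^*=t_0$ if $b<0$ and $n$ is even, and $c^*=0$
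otherwise.

{\rm(i)} A fundamental solution with pole $(0,b)$ vanishing on $V_c$
exists if and only if $c\le c^*$.

{\rm(ii)} For $0<c\le c^*$ it is unique, and equals $E_+$. For $c\le0$
it is not unique.

{\rm(iii)} There is a real fundamental solution $U$ vanishing on $V_0$
which depends continuously on $b\in\R$ in $\mathcal S'(\R^{n+1})$ and
equals $F_+$ at $b=0$. For $b\ge0$ its support lies in $\overline{D_+}$.
\end{theorem}

\noindent{\bf Proof.} 1. Let $c>0$ and $b<0$, and let $u$ be a
fundamental solution vanishing on $V_c$. The solution $u-E_--R$ of the
homogeneous equation in $y<0$ vanishes on $V_c$, because $E_-=-R$ for
$y<b$. Its Cauchy data on $y=b$ thus vanish for $|x|<t_0+c$. So it
vanishes for $b<y<0$, $|x|<t+c$.

By (\ref{W}), $u-E_--W$ therefore vanishes on $\{|x|<r,\ -r<y<0\}$ for
small $r$. Lemma \ref{hol} gives $u=E_-+W$ everywhere. On
$\Omega_-\subset V_c$ this reads
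\[
0=(2-1/\lambda)S .
\]
Hence $\lambda=1/2$, so $n$ is even and $u=2G-E_-=E_+$. For even $n$,
Theorem \ref{thplus} shows that $E_+$ vanishes on $V_c$ exactly when
$c\le t_0$.

2. Let $c>0$ and $b\ge0$, and suppose $u$ vanishes on $V_c$. Apply the
first part of Lemma \ref{hol} at a point $(x_0,0)$ with $0<|x_0|<c$. By
analyticity, $u$ then vanishes in the connected set
$\{y>0\}\setminus\{(0,b)\}$. By continuity in $y$, $u$ vanishes near the
pole, which is impossible.

3. To construct $U$, write $n-2-\nu=2j-2\epsilon$ with $j$ an integer
and $0<\epsilon<1$. Thus $\epsilon=\nu/2$ for even $n$, and
$\epsilon=(1+\nu)/2$ for odd $n$. Define
\begin{gather*}
M(s)=-\frac{(-s^2)^j}\pi\int_0^\infty
\frac{v^{-\epsilon}A(v^\nu b)}{v+s^2}\,dv,\\
\mu(\eta)=\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty
\frac{v^{-\epsilon}A(v^\nu\eta)}{1-v}\,dv .
\end{gather*}
The substitution $v\mapsto|s|^2v$ turns the first integral into
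$|s|^{-2\epsilon}$ times a Cauchy integral evaluated on the unit circle.
Its density is $v^{-\epsilon}A(v^\nu\eta)$, with $\eta=|s|^{2\nu}b$.
This density is bounded by $Cv^{-\epsilon}$, and its $C^1$ norm on
$[1/2,2]$ grows at most polynomially in $\eta$. By the Plemelj formulas,
$M$ satisfies the hypotheses of Lemma \ref{pw}, $\mu$ is continuous and
of polynomial growth, and
\[
M(ik)=k^{n-2-\nu}\big[\mu(k^{2\nu}b)+iA_k(b)\big],\qquad k>0 .
\]
Now set
\[
\tilde U=\tilde G+\frac{\tan\theta}{2\gamma}\,
k^{-2\nu}\mu(k^{2\nu}b)A_k(y).
\]
The added term solves the homogeneous equation, so $U$ is a real
fundamental solution. It is continuous in $b$ by dominated convergence.
For $y<b$ we have
\[
\tilde U=-\frac{k^{2-n-\nu}}{2\gamma\cos\theta}\Im\big[h_k(y)M(ik)\big],
\]
so $U$ vanishes on $V_0$ by Lemma \ref{pw}. If $b\geq0$, then $V_0=D_-$.

At $b=0$ we have $U=G+\mu(0)N$, a combination of $\rho_\pm^{-p}$ that
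vanishes on $D_-$. It is thus a multiple of $F_+$. Being a fundamental
solution, it equals $F_+$.

4. Finally, apply Lemma \ref{pw} to $M(s)=s^{2n}$. It shows that the
nonzero solution of $Pw=0$ with $\tilde w=k^{n+2-\nu}A_k(y)$ vanishes on
$D_-$. So uniqueness fails for $c\le0$. \hfill$\Box$

\begin{theorem}\label{thO}
Let $b<0$, and let $u$ be a fundamental solution with pole $(0,b)$.

{\rm(i)} If $u$ vanishes on a nonempty open subset of $\{y>0\}$, then
$u=E_-$.

{\rm(ii)} If $n$ is odd and $u$ vanishes on $\Omega_0$, then $u=E_-$.

{\rm(iii)} If $n$ is even, then $u$ vanishes on $\Omega_0$ if and only if
\[
u=E_-+\big(Q_0(\partial_x)+Q_1(\partial_x)\partial_b\big)(E_+-E_-)
\]
for some polynomials $Q_0$, $Q_1$.

{\rm(iv)} The support of $u$ lies in $\overline{\Omega_+}$ if and only
if $n$ is even and $u=E_+$.
\end{theorem}

\noindent{\bf Proof.} Put $w=u-E_-$, so that $Pw=0$. Part (i) follows
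from Lemma \ref{hol}. Part (iv) follows from Theorems \ref{thplus} and
\ref{thV}, since $V_{t_0}$ does not meet $\overline{\Omega_+}$.

Suppose that $u$, and hence $w$, vanishes on $\Omega_0$. In the ball
$|x|<2t_0$, the Cauchy data of $w$ on $y=b$ are supported at the origin.
By (\ref{R}) they agree there with the data of $LR$, for some
$L=Q_0(\partial_x)+Q_1(\partial_x)\partial_b$. Finite speed of
propagation and (\ref{W}) give $w=LR=LW$ on $\Omega_*$. By Lemma
\ref{hol}, $w=LW$ everywhere.

If $n$ is even, then $W=E_+-E_-$, and this vanishes on $\Omega_0$ for
every $b$. The same is then true of $LW$, for any $L$. This proves
(iii).

If $n$ is odd, Lemma \ref{cmp} shows that $W$ is a nonzero constant
multiple of $T$ on $\Omega_0$, and also on $\Omega_*$. The constants do
not depend on $b$. Since $LW=0$ on $\Omega_0$, the real analytic
function $LT$ vanishes on the whole connected set $\{y<0,\ z<1\}$. Hence
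$w=LW=0$ on $\Omega_*$, and Lemma \ref{hol} gives $w=0$. \hfill$\Box$

\medskip
{\bf Remark.} For $n=m=1$, the arXiv version of \cite{BG2} asserts that
there are fundamental solutions supported by $\overline{\Omega_+}$ and
by the closure of each component of $\Omega_0$. Theorem \ref{thO}
excludes all three. A correction to \cite{BG2} was published, and the
later account in \cite{BC2} uses only $\Omega_-$ and its complement.

\section{Appendix}

{\bf I. Bessel functions}

\medskip
The substitution $t=t(y)$ turns $f''=\omega f$ into
\[
f_{tt}+(1-2\nu)t^{-1}f_t=\sgn(y)f .
\]
Its solutions are $t^\nu$ times solutions of Bessel's equation of order
$\nu$, which is the modified equation when $y>0$. From the series of
$I_{\pm\nu}$,
\begin{align*}
\frac2{\Gamma(\nu)}\Big(\frac s2\Big)^\nu K_\nu(s)
&=\Gamma(1-\nu)\Big(\frac s2\Big)^\nu\big[I_{-\nu}(s)-I_\nu(s)\big]\\
&=1-\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\Big(\frac s2\Big)^{2\nu}+O(s^2).
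\end{align*}
Since $(t/2)^{2\nu}=\nu^{2\nu}|y|$, a comparison of Cauchy data proves
(\ref{K}). In the same way
$B=\Gamma(1-\nu)(t/2)^\nu[I_{-\nu}(t)+I_\nu(t)]$ for $y>0$, whence
$B=O(e^t)$.

For $|\arg s|\le\pi$ one has $K_\nu(s)\sim(\pi/2s)^{1/2}e^{-s}$ as
$s\to\infty$ \cite[\S7.23]{W}. As $0<\nu<1/2$, it follows that
\begin{equation}\label{Kbd}
|s^\nu K_\nu(s)|\le Ce^{-\Re s},\qquad |\arg s|\le\pi .
\end{equation}
This gives (\ref{bd}), because $h$ and $\bar h$ span the solutions. The
bounds for the derivatives follow likewise from
$(s^\nu K_\nu)'=-s^\nu K_{1-\nu}$. We also use the formula
\cite[3.471(9)]{GR}
\begin{equation}\label{mac}
\int_0^\infty r^{\pm\nu-1}e^{-ar-c/r}\,dr
=2(c/a)^{\pm\nu/2}K_\nu(2\sqrt{ac}),\qquad a,c>0 .
\end{equation}

\medskip
\noindent{\bf II. The hypergeometric function $\Phi$}

\medskip
The function $\Phi$ is holomorphic in $\mathbb C\setminus(-\infty,-1]$
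and real on $(-1,\infty)$. Formula 6.621(3) of \cite{GR}, followed by
Pfaff's transformation
${}_2F_1(a,b;c;w)=(1-w)^{-a}{}_2F_1(a,c-b;c;\frac w{w-1})$, gives
\begin{equation}\label{lap}
\int_0^\infty e^{-\alpha\tau}\tau^{n/2-1}K_\nu(\beta\tau)\,d\tau
=\frac{\sqrt\pi\,\Gamma(p)\Gamma(p+2\nu)}{\Gamma(\frac{n+1}2)}
\,(2\beta)^{-n/2}\,\Phi(\alpha/\beta)
\end{equation}
for $\alpha,\beta>0$. By analytic continuation and continuity it holds
for $\Re\alpha>0$, $\Re\beta\ge0$, $\beta\ne0$.

Take $\beta=1$ and $\alpha=w>1$ in (\ref{lap}), insert the series of
$I_{\mp\nu}$, and integrate term by term. The result is
\begin{equation}\label{inf}
\Phi(w)=w^{-p}\Phi_1(w^{-2})+w^{-p-2\nu}\Phi_2(w^{-2}),
\end{equation}
where $\Phi_1$ and $\Phi_2$ are power series with real coefficients,
convergent in the unit disk, and $\Phi_1(0)>0$. By analytic continuation
(\ref{inf}) holds for $|w|>1$, $|\arg w|<\pi$.

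\end{document}
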